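\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\mathcal{P}_{\mathrm{sub}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{d_{\partial\Omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

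\title[A minimax proof for MFC with absorption]{A minimax proof of convergence for mean field control with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardaliaguet, Jackson and Souganidis proved that the value of an $N$-particle control problem with an absorbing boundary converges uniformly to the value of a mean field control problem on sub-probability measures. We give a short proof, based on the Hamilton-Jacobi equation of a single particle and the minimax theorem for matrix games. It uses neither viscosity solutions nor any regularity of the $N$-particle value functions, and it gives the rate $N^{-1/(d+4)}$. We also give short proofs of their comparison principle and of their PDE characterization of the limiting value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

This paper revisits the mean field limit established in \cite{CJS} for controlled Brownian particles which are killed on leaving a bounded domain $\Omega\subset\R^d$. The proof given there passes through a Hamilton-Jacobi equation on a space of measures, and the boundary complicates each of its stages. We show that the limit can be read off from the case of linear costs, in which the particles do not interact. The boundary then has to be handled only once, in a gradient bound for a scalar equation on $\Omega$.

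\subsection{Problem statement.}
Let $\sub$ be the set of non-negative Borel measures on $\Omega$ of mass at most one, and write $\la\phi,m\ra=\int_\Omega\phi\,dm$. We are given a horizon $T>0$, a Lagrangian $L:\Omega\times\R^d\to\R$ and costs $F,G:\sub\to\R$. For a Borel curve $y:[t_0,T]\to\sub$, put
\[
\cF(y)=\int_{t_0}^TF(y_t)\,dt+G(y_T).
\]

Let $1\le K\le N$ and $\bx\in\Omega^K$. A control is a square-integrable process $(\alpha^1,\dots,\alpha^K)$, progressively measurable for the filtration of independent Brownian motions $W^1,\dots,W^K$. It drives the particles
\[
dX^i_t=\alpha^i_t\,dt+\sqrt2\,dW^i_t,\qquad X^i_{t_0}=x^i,
\]
and particle $i$ is absorbed at its exit time $\tau^i$ from $\Omega$. The empirical measure of the survivors and their action are
\[
\mu_t=\frac1N\sum_{i=1}^K\delta_{X^i_t}1_{t<\tau^i},\qquad
A^N=\frac1N\sum_{i=1}^K\int_{t_0}^{T\wedge\tau^i}L(X^i_t,\alpha^i_t)\,dt.
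\]
Thus $\mu$ starts from $m^{N,K}_{\bx}=\frac1N\sum_{i=1}^K\delta_{x^i}$. The value of the particle problem is the infimum over all controls
\begin{equation}\label{def.V}
V^{N,K}(t_0,\bx)=\inf\E\big[A^N+\cF(\mu)\big].
\end{equation}

For the limiting problem, $\cA(t_0,m_0)$ denotes the set of pairs $(m,\alpha)$ in which $m:[t_0,T]\to\sub$ starts from $m_0$, the Borel vector field $\alpha$ belongs to $L^2(m_t(dx)dt)$, and
\begin{equation}\label{eq.FP}
\la\phi(s'),m_{s'}\ra-\la\phi(s),m_s\ra=\int_s^{s'}\la\partial_t\phi+\Delta\phi+\alpha\cdot D\phi,m_t\ra\,dt
\end{equation}
whenever $t_0\le s<s'\le T$ and $\phi\in C^{1,2}([s,s']\times\ov\Omega)$ vanishes for $x\in\partial\Omega$. The mean field value is
\[
U(t_0,m_0)=\inf_{(m,\alpha)\in\cA(t_0,m_0)}\big\{A(m,\alpha)+\cF(m)\big\},\qquad
A(m,\alpha)=\int_{t_0}^T\la L(\cdot,\alpha_t),m_t\ra\,dt.
\]
With $H(x,p)=\sup_{a\in\R^d}\{-L(x,a)-a\cdot p\}$, the associated Hamilton-Jacobi equation is
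\begin{equation}\label{hjb}\tag{$\mathrm{HJB}_\infty$}
\begin{cases}
\displaystyle-\partial_tU+\Big\la-\Delta_x\frac{\delta U}{\delta m}+H\Big(\cdot,D_x\frac{\delta U}{\delta m}\Big),m\Big\ra=F(m)\quad\text{in }[0,T)\times\sub,\\[3mm]
\displaystyle U(T,\cdot)=G,\qquad\frac{\delta U}{\delta m}(t,m,x)=0\ \text{ for }x\in\partial\Omega.
\end{cases}
\end{equation}
We write $(\mathrm{HJB}_{\infty,R})$ for the same equation with $H^R(x,p)=\max_{|a|\le R}\{-L(x,a)-a\cdot p\}$ in place of $H$.

\subsection{The main results.}
The following three statements contain Theorems 1.1, 1.2 and 1.3 of \cite{CJS}, respectively. The third is our main concern, and its proof does not use the other two. The metric $\bd$ and the assumptions are given in Section \ref{sec.prelim}. Viscosity solutions are understood in the sense of \cite{CJS}, which is recalled in Section \ref{sec.comp}.

\begin{theorem}[Comparison]\label{thm.comp}
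In \eqref{hjb}, let $F$ and $G$ be continuous, and let $H$ be any continuous function with $|H(x,p)|\le C(1+|p|)$, for instance a Lipschitz one. Then $V^-\le V^+$ for every viscosity subsolution $V^-$ and every viscosity supersolution $V^+$.
\end{theorem}

\begin{theorem}[PDE characterization of the value]\label{thm.value}
Under \eqref{assump.L} and \eqref{assump.H}, there are constants $C$ and $R_0$ such that
\[
|U(t,m)-U(s,m')|\le C\big(|t-s|^{1/2}+\bd(m,m')\big)
\]
for all $t,s\in[0,T]$ and $m,m'\in\sub$, and $(\mathrm{HJB}_{\infty,R})$ has $U$ as its only viscosity solution whenever $R\ge R_0$.
\end{theorem}

\begin{theorem}[Convergence]\label{thm.conv}
Under \eqref{assump.L} and \eqref{assump.H}, there is a constant $C$ such that, for all $1\le K\le N$ and $(t,\bx)\in[0,T]\times\Omega^K$,
\[
-CN^{-1/(d+4)}\le V^{N,K}(t,\bx)-U(t,m^{N,K}_{\bx})\le CN^{-1/(d+2)}.
\]
In particular, the difference tends to zero as $N\to\infty$, uniformly in $K$, $t$ and $\bx$.
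\end{theorem}

In \cite{CJS} the convergence is qualitative, and $F$ and $G$ are also required to be $C^1$. The rates above are a by-product of the method, and we do not claim that they are sharp.

\subsection{Ideas of the proof.}
Suppose first that $\cF$ is replaced by a linear functional
\begin{equation}\label{def.ell}
\ell_\theta(y)=\int_{t_0}^T\la f(t),y_t\ra\,dt+\la g,y_T\ra,\qquad\theta=(f,g).
\end{equation}
Both problems then have the value $\la u^\theta(t_0),m_0\ra$, where $u^\theta$ is the value function of one particle. A Lipschitz cost is tied to the linear ones by the inequality $\cF(m)-\cF(y)\le\sup_\theta\ell_\theta(m-y)$, in which $\theta$ ranges over a convex set. Add the action of $m$, minimize over $m$, and exchange the minimum with the supremum. This suggests that, for \emph{every} curve $y$,
\begin{equation}\label{eq.idea}
U(t_0,m_0)\le\cF(y)+\sup_\theta\big\{\la u^\theta(t_0),m_0\ra-\ell_\theta(y)\big\}.
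\end{equation}
Now let $y$ be a realization of $\mu$ under an arbitrary control. By It\^o's formula, the expression in braces is at most $A^N$ plus a stochastic integral of size $N^{-1/2}$. If $\theta$ can be restricted to a finite set, taking expectations gives $U\le V^{N,K}+o(1)$.

Proposition \ref{prop.key} is the finite version of \eqref{eq.idea}, and the exchange needed there is von Neumann's theorem. The competitor it produces is a finite mixture of one-particle feedbacks. Taking for $y$ a nearly optimal mean field flow shows that such mixtures are nearly optimal for $U$. Independent particles can imitate a mixture by drawing their feedbacks at random, and this gives $V^{N,K}\le U+o(1)$.

This argument dispenses with the equicontinuity of the $V^{N,K}$ \cite[Theorem 5.1]{CJS}, which we do not reprove. It also avoids the identification of their limit points, the comparison principle, and the existence and optimality conditions for mean field minimizers.

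For Theorem \ref{thm.comp}, we keep the $H^{-1}$ and $L^2$ penalizations of \cite{CJS}, but retain only finitely many Dirichlet eigenmodes in the $H^{-1}$ norm. The penalization is then a smooth test function, and the discarded modes are controlled by the $H^1_0$ term in the definition of a solution. This removes the extension to rough test functions in \cite[Proposition 3.6]{CJS}, which is the longest part of the original proof of comparison.

\subsection{Related literature.}
The only earlier proofs of these theorems that we know are those of \cite{CJS}. The same strategy is developed in \cite{CJSstop} for particles which the planner may remove. Mean field games with absorption are studied in \cite{CF}, and control with killing at a state-dependent rate in \cite{HJ}.

Without absorption, convergence was proved by weak compactness in \cite{BDF,Lacker,DPT}, and algebraic rates were obtained in \cite{CDJS,DDJ}. Munoz \cite{Munoz} recently found the optimal rate on the torus. Our lower bound shares with his the idea of assigning a deterministic competitor to each realization of the noise. He builds the competitor from heat flow and optimal transport, after reducing to bounded controls by a uniform Lipschitz estimate on the $N$-particle values. Ours comes from a matrix game and needs no such reduction, but gives a weaker rate.

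The closest precedent for the minimax step is Augeri's non-asymptotic Varadhan lemma \cite[Theorem 1.1]{Augeri}, which belongs to the theory of nonlinear large deviations begun in \cite{CD}. There too, increments of a nonlinear function are dominated by a convex family of linear ones, and the error is measured by the entropy of a net of that family. Duality between occupation measures and Hamilton-Jacobi subsolutions goes back at least to \cite{FV}, and independent randomization of agents is used for aggregative optimization in \cite{BLOPW}. Lemma \ref{lem.u} is classical in nature, and we prove it by the two-point method of Kruzhkov and Ishii-Lions; see \cite{IL}. Penalizations written in Fourier modes appear in the comparison proof of \cite{SY}.

\subsection*{Organization of the paper.}
Section \ref{sec.prelim} lists the assumptions and the textbook facts on which we rely. Section \ref{sec.linear} treats linear costs and proves the minimax inequality, from which Theorem \ref{thm.conv} is deduced in Section \ref{sec.conv}. Theorems \ref{thm.comp} and \ref{thm.value} are proved in Sections \ref{sec.comp} and \ref{sec.U}.

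\section{Notation, preliminaries, and assumptions.}\label{sec.prelim}

\subsection{Functions and measures on $\Omega$.}
The domain $\Omega$ is bounded and of class $C^3$, and $\dist$ is the distance to its boundary. We write $B_R$ for the closed ball of radius $R$ about the origin. Set
\[
E=\{\phi\in C_c^\infty(\Omega):\|D\phi\|_\infty\le1\},\qquad\bd(m,m')=\sup_{\phi\in E}\la\phi,m-m'\ra.
\]
This is the metric of \cite{CJS}. Indeed, any $1$-Lipschitz $\phi$ vanishing on $\partial\Omega$ is a uniform limit of elements of $E$, as one sees by mollifying $\operatorname{sgn}(\phi)(|\phi|-\eps)_+$. Since $E$ is totally bounded in the uniform norm, convergence for $\bd$ is convergence against continuous functions vanishing on $\partial\Omega$. In particular, $(\sub,\bd)$ is compact.

\subsection{Assumptions.}
Except in Section \ref{sec.comp}, we suppose that
\begin{equation}\label{assump.L}
\begin{cases}
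L\text{ is convex in }a\text{ and Lipschitz on }\Omega\times B_R\text{ for every }R,\\
F\text{ and }G\text{ are Lipschitz for }\bd\text{, with a constant }\Lambda\ge1,
\end{cases}
\end{equation}
and that
\begin{equation}\label{assump.H}
H\in C^2(\Omega\times\R^d),\qquad|H|\le C(1+|p|^2),\qquad|D_pH|+|D_xH|\le C(1+|p|).
\end{equation}
Constants denoted by $C$ depend only on the data $\Omega,T,L,F,G$. The upper bound on $H$ implies
\begin{equation}\label{eq.coercive}
L(x,a)\ge C^{-1}|a|^2-C.
\end{equation}
So the supremum defining $H$ is attained, necessarily at $-D_pH$. In other words,
\begin{equation}\label{eq.fenchel}
L(x,a)+a\cdot p+H(x,p)\ge0,\quad\text{with equality for }a=-D_pH(x,p).
\end{equation}

\subsection{Classical tools.}
Besides It\^o calculus, Schauder's fixed point theorem and von Neumann's minimax theorem, the proof of Theorem \ref{thm.conv} uses three standard facts.

\smallskip\noindent
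(a) \emph{Nets} \cite{KT}. For $0<r\le1$, the set $E$ contains an $r$-net $E_r$ for the uniform norm with $\log\#E_r\le Cr^{-d}$.

\smallskip\noindent
(b) \emph{Maxima} \cite[Sections 2.5 and 2.6]{BLM}. If $\E e^{\lambda Z_j}\le e^{C\lambda^2/N}$ for all $\lambda>0$ and $j=1,\dots,J$, then $\E\max_jZ_j\le C'(\log J/N)^{1/2}$. The hypothesis holds for a sum of at most $N$ independent centered variables bounded by $C/N$. It also holds for a Brownian stochastic integral with quadratic variation at most $C/N$.

\smallskip\noindent
(c) \emph{The heat equation} \cite[Theorem IV.9.1, Lemma II.3.3, Theorem IV.5.2]{LSU}. Fix $q>d+2$. For bounded $b$ and $g\in C_c^\infty(\Omega)$, the problem
\[
-\partial_tu-\Delta u=b\ \text{ in }(t_0,T)\times\Omega,\qquad u(T)=g,\qquad u=0\ \text{ on }\partial\Omega
\]
has a unique solution with $\partial_tu,D^2u\in L^q$. The functions $u$ and $Du$ are H\"older continuous on $[t_0,T]\times\ov\Omega$, with norms controlled by $\|b\|_\infty+\|g\|_{C^2}$. If $b$ is H\"older continuous on $[s,s')\times\ov\Omega$, then $u\in C^{1,2}([s,s')\times\ov\Omega)$. The last assertion is the Schauder theorem applied to $u$ times a cutoff vanishing near $s'$.

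\subsection{Killed diffusions.}\label{subsec.killed}
Let $dX_t=\alpha_t\,dt+\sqrt2\,dW_t$ have exit time $\tau$ from $\Omega$. If $\phi$ vanishes on $\partial\Omega$, then $\phi(X_t)1_{t<\tau}=\phi(X_{t\wedge\tau})$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq.modulus}
\E\sup_{\phi\in E}\big|\phi(X_t)1_{t<\tau}-\phi(X_s)1_{s<\tau}\big|
\le\E|X_{t\wedge\tau}-X_{s\wedge\tau}|
\le C|t-s|^{1/2}\Big(1+\E\int_{t_0}^{T\wedge\tau}|\alpha_r|^2dr\Big).
\end{equation}
Call a bounded map $a:[t_0,T)\times\Omega\to\R^d$ a \emph{feedback} if $[t_0,T)$ is a finite union of intervals $I=[s,s')$ such that $a$ and $D_xa$ are continuous on $I\times\Omega$. The equation $dX_t=a(t,X_t)\,dt+\sqrt2\,dW_t$, $X_{t_0}=x$, then has a unique strong solution $X^x$ up to time $T\wedge\tau$. The \emph{flow of $a$ from $m_0$} is the curve $m$ given by
\[
\la\phi,m_t\ra=\int_\Omega\E\big[\phi(X^x_t)1_{t<\tau}\big]\,m_0(dx).
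\]
It\^o's formula shows that $(m,a)\in\cA(t_0,m_0)$.

\section{Linear costs and the minimax inequality.}\label{sec.linear}

Fix $t_0<T$ and $n\in\N$, and cut $[t_0,T)$ into equal intervals $I_k=[t_{k-1},t_k)$, $k=1,\dots,n$. Let $\Theta$ be the convex set of pairs $\theta=(f,g)$ such that $g\in\Lambda E$ and $f:[t_0,T)\to\Lambda E$ is constant on each $I_k$. Let $\Theta_n\subset\Theta$ be the finite set obtained by replacing $E$ with its net $E_{1/\sqrt n}$. Then
\begin{equation}\label{eq.entropy}
\log\#\Theta_n\le Cn^{1+d/2}.
\end{equation}
Moreover, with $\ell_\theta$ as in \eqref{def.ell}, each $\sigma\in\Theta$ has a neighbor $\theta\in\Theta_n$ for which
\begin{equation}\label{eq.net}
|\ell_\sigma(y)-\ell_\theta(y)|\le Cn^{-1/2}\quad\text{for all curves }y\text{ in }\sub.
\end{equation}

\subsection{The one-particle problem.}

\begin{lemma}\label{lem.u}
There is a constant $R_1$, depending only on the data, such that, for every $\theta=(f,g)\in\Theta$, the problem
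\begin{equation}\label{eq.u}
-\partial_tu-\Delta u+H(x,Du)=f,\qquad u(T)=g,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has a solution $u^\theta\in C([t_0,T]\times\ov\Omega)$ which is $C^{1,2}$ on each $I_k\times\ov\Omega$ and $R_1$-Lipschitz in $x$.
\end{lemma}

\begin{proof}
Choose $C_0$, depending only on the data, with $|g|\le C_0$ and $|H(x,p)|+|f|\le C_0(1+|p|^2)$. For $R_1$ to be fixed below, compose $H(x,\cdot)$ with the projection onto $B_{R_1}$. The new Hamiltonian is bounded and Lipschitz. By (c) and Schauder's fixed point theorem, applied in the space of functions with $u$ and $Du$ continuous, the modified problem has a solution $u$ of the stated smoothness. Whatever the value of $R_1$,
\begin{equation}\label{eq.ineq}
|\partial_tu+\Delta u|\le C_0(1+|Du|^2)\quad\text{in }[t_0,T)\times\Omega,
\end{equation}
where $\partial_t$ is the right derivative. It suffices to deduce from \eqref{eq.ineq} that $u$ is $R_1$-Lipschitz in $x$, because the projection is then inactive.

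If $-\partial_tw-\Delta w>C_0(1+|Dw|^2)$, then \eqref{eq.ineq} prevents $\pm u-w$ from having a maximum at an interior point $x$ and a time $t<T$. The choice $w=C_0+2C_0(T-t)$ gives $|u|\le B:=C_0(1+2T)$.

Take $\gamma$ large and then $r_0\le1/(2\gamma\Lambda)$ small, so that $\dist$ is $C^2$ and $\gamma>2C_0+|\Delta\dist|$ in the collar $\{x\in\Omega:\dist(x)<r_0\}$. The function
\[
\psi(r)=\gamma^{-1}\log(1+\gamma R_1r)
\]
satisfies $\psi''=-\gamma(\psi')^2$ and $\psi(r)\le R_1r$. As $R_1\to\infty$, we have $\psi(r_0)\to\infty$ and $\psi'(r_0)\to1/(\gamma r_0)$. We may therefore fix $R_1$ so that $\psi(r_0)\ge2B$ and $\psi'\ge\Lambda\ge1$ on $[0,r_0]$. In the collar, $w=\psi(\dist)$ satisfies
\[
-\Delta w=\gamma(\psi')^2-\psi'\Delta\dist>2C_0(\psi')^2\ge C_0(1+|Dw|^2),\qquad w\ge\Lambda\dist\ge|g|.
\]
In the rest of $\Omega$ we have $w\ge B$. Hence $|u|\le\psi(\dist)$ everywhere.

Now suppose that $u(t,x)-u(t,y)-\psi(|x-y|)$ has a positive maximum over $[t_0,T]\times\ov\Omega\times\ov\Omega$. At a maximum point, the preceding bounds force $0<r:=|x-y|<r_0$, $t<T$ and $x,y\in\Omega$. There $|Du(t,x)|=|Du(t,y)|=\psi'(r)$. Move $x$ and $y$ in opposite directions along the line joining them, and together in the $d-1$ orthogonal directions. The second order conditions, together with the first order condition in $t$, give
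\[
(\partial_tu+\Delta u)(t,x)-(\partial_tu+\Delta u)(t,y)\le4\psi''(r)=-4\gamma\psi'(r)^2.
\]
By \eqref{eq.ineq}, the left side is at least $-4C_0\psi'(r)^2$, a contradiction. Thus $u(t,x)-u(t,y)\le R_1|x-y|$.
\end{proof}

Fix one such solution for each $\theta$. Then $a^\theta=-D_pH(x,Du^\theta)$ is a feedback, bounded by a constant $R_0>0$ which depends only on the data. By \eqref{eq.fenchel} and \eqref{eq.u},
\begin{equation}\label{eq.pointwise}
\partial_tu^\theta+\Delta u^\theta+a\cdot Du^\theta\ge-L(x,a)-f\quad\text{for all }a\in\R^d,\text{ with equality for }a=a^\theta(t,x).
\end{equation}
Given $m_0\in\sub$, let $m^\theta$ be the flow of $a^\theta$ from $m_0$, and let $A^\theta=A(m^\theta,a^\theta)$.

\begin{lemma}\label{lem.verif}
For every $\theta\in\Theta$ and $(m,\alpha)\in\cA(t_0,m_0)$,
\[
A^\theta+\ell_\theta(m^\theta)=\la u^\theta(t_0),m_0\ra\le A(m,\alpha)+\ell_\theta(m).
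\]
\end{lemma}

\begin{proof}
Taking $\phi\in E$ in \eqref{eq.FP} shows that admissible curves are continuous for $\bd$. Use $u^\theta$ in \eqref{eq.FP} on $[t_{k-1},s]$, apply \eqref{eq.pointwise}, let $s\uparrow t_k$, and sum over $k$.
\end{proof}

\subsection{Mixtures of feedbacks.}
For a probability vector $\pi$ on $\Theta_n$, put $m^\pi=\sum_\theta\pi_\theta m^\theta$ and $A^\pi=\sum_\theta\pi_\theta A^\theta$, and define
\[
U_n(t_0,m_0)=\inf_\pi\big\{A^\pi+\cF(m^\pi)\big\}.
\]
Let $\cA^R(t_0,m_0)$ consist of the admissible pairs with $|\alpha|\le R$, and let $U^R$ be the corresponding value. If $w^\theta$ is the density of $\pi_\theta m^\theta_t(dx)dt$ with respect to $m^\pi_t(dx)dt$, then $\alpha^\pi=\sum_\theta w^\theta a^\theta$ is pointwise a convex combination of the $a^\theta$. Since \eqref{eq.FP} is linear in $(m,\alpha m)$, the pair $(m^\pi,\alpha^\pi)$ lies in $\cA^{R_0}(t_0,m_0)$. Since $L$ is convex, $A(m^\pi,\alpha^\pi)\le A^\pi$. Therefore
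\begin{equation}\label{eq.UUn}
U\le U^R\le U_n\quad\text{for }R\ge R_0.
\end{equation}

We measure the oscillation in time of a curve $y$ by
\[
\omega_n(y)=\sum_{k=1}^n\frac1{|I_k|}\int_{I_k}\int_{I_k}\bd(y_s,y_t)\,ds\,dt.
\]
By \eqref{eq.modulus} and the bound $|a^\theta|\le R_0$, we have $\omega_n(m^\pi)\le Cn^{-1/2}$ for every $\pi$.

In the next statement, $y$ need not solve any equation or start from $m_0$.

\begin{proposition}\label{prop.key}
For every $m_0\in\sub$ and every Borel curve $y:[t_0,T]\to\sub$,
\[
U_n(t_0,m_0)\le\cF(y)+\max_{\theta\in\Theta_n}\big\{\la u^\theta(t_0),m_0\ra-\ell_\theta(y)\big\}+\Lambda\omega_n(y)+Cn^{-1/2}.
\]
\end{proposition}

\begin{proof}
Consider the game with matrix $A^\theta+\ell_\sigma(m^\theta-y)$, in which $\theta\in\Theta_n$ minimizes and $\sigma\in\Theta_n$ maximizes. By von Neumann's theorem, there are probability vectors $\pi$ and $\rho$ on $\Theta_n$ such that
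\begin{equation}\label{eq.minimax}
A^\pi+\max_{\sigma\in\Theta_n}\ell_\sigma(m^\pi-y)=\min_{\theta\in\Theta_n}\big\{A^\theta+\ell_{\ov\sigma}(m^\theta-y)\big\},\qquad\text{where }\ov\sigma=\sum_\sigma\rho_\sigma\sigma.
\end{equation}

Since $\Theta$ is convex, it contains $\ov\sigma$. Let $\theta\in\Theta_n$ be a neighbor of $\ov\sigma$ as in \eqref{eq.net}. By Lemma \ref{lem.verif}, the right side of \eqref{eq.minimax} is at most
\[
A^\theta+\ell_\theta(m^\theta-y)+Cn^{-1/2}=\la u^\theta(t_0),m_0\ra-\ell_\theta(y)+Cn^{-1/2}.
\]

For the left side, let $\ov m_k$ and $\ov y_k$ be the averages of $m^\pi$ and $y$ over $I_k$. The convexity of $\bd$ gives $\sum_k\int_{I_k}\bd(y_t,\ov y_k)\,dt\le\omega_n(y)$, and likewise for $m^\pi$. Hence
\begin{align*}
\cF(m^\pi)-\cF(y)&\le\Lambda\sum_{k=1}^n|I_k|\,\bd(\ov m_k,\ov y_k)+\Lambda\bd(m^\pi_T,y_T)+\Lambda\omega_n(y)+\Lambda\omega_n(m^\pi)\\
&=\sup_{\sigma\in\Theta}\ell_\sigma(m^\pi-y)+\Lambda\omega_n(y)+\Lambda\omega_n(m^\pi)\\
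&\le\max_{\sigma\in\Theta_n}\ell_\sigma(m^\pi-y)+\Lambda\omega_n(y)+Cn^{-1/2}.
\end{align*}
Adding $A^\pi+\cF(y)$ and using \eqref{eq.minimax} gives the claim.
\end{proof}

\begin{corollary}\label{cor.U}
We have $U_n\to U$ pointwise, and $U=U^R$ for $R\ge R_0$. Moreover, $U(t_0,\cdot)$ is $R_1$-Lipschitz for $\bd$.
\end{corollary}

\begin{proof}
Let $m_0'\in\sub$ and $(y,\alpha)\in\cA(t_0,m_0')$. By Lemmas \ref{lem.u} and \ref{lem.verif}, for every $\theta$,
\[
\la u^\theta(t_0),m_0\ra-\ell_\theta(y)\le A(y,\alpha)+R_1\bd(m_0,m_0').
\]
Also $\omega_n(y)\to0$, because $y$ is continuous. Apply Proposition \ref{prop.key}, let $n\to\infty$ and minimize over $(y,\alpha)$ to get
\[
\limsup_{n\to\infty}U_n(t_0,m_0)\le U(t_0,m_0')+R_1\bd(m_0,m_0').
\]
Together with \eqref{eq.UUn}, this gives the Lipschitz bound. Taking $m_0'=m_0$ gives the other two claims.
\end{proof}

\section{The convergence of $V^{N,K}$.}\label{sec.conv}

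\begin{proof}[Proof of Theorem \ref{thm.conv}]
The two values agree at time $T$. Fix $t_0<T$ and $\bx\in\Omega^K$, and put $m_0=m^{N,K}_{\bx}$.

\medskip\noindent
\textit{Step 1 - the lower bound.}
The zero control shows that $V^{N,K}\le C$, so it is enough to consider controls of cost at most $C$. By \eqref{eq.coercive}, these satisfy
\[
\frac1N\sum_{i=1}^K\E\int_{t_0}^{T\wedge\tau^i}|\alpha^i_t|^2dt\le C,
\]
and then \eqref{eq.modulus} gives $\E\,\omega_n(\mu)\le Cn^{-1/2}$. Apply It\^o's formula to $u^\theta(t\wedge\tau^i,X^i_{t\wedge\tau^i})$ on each $I_k$, use \eqref{eq.pointwise}, and sum over $i$ and $k$. Since $u^\theta$ vanishes on $\partial\Omega$, we find that, almost surely,
\[
\la u^\theta(t_0),m_0\ra-\ell_\theta(\mu)\le A^N+Z_\theta,\qquad
Z_\theta=-\frac{\sqrt2}N\sum_{i=1}^K\int_{t_0}^{T\wedge\tau^i}Du^\theta(t,X^i_t)\cdot dW^i_t.
\]
The quadratic variation of $Z_\theta$ is at most $2TR_1^2/N$. By \eqref{eq.UUn} and Proposition \ref{prop.key}, applied to each realization $y=\mu$,
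\[
U(t_0,m_0)\le A^N+\cF(\mu)+\max_{\theta\in\Theta_n}Z_\theta+\Lambda\omega_n(\mu)+Cn^{-1/2}.
\]
Take expectations, use (b) and \eqref{eq.entropy}, and minimize over the control. This yields
\[
U(t_0,m_0)\le V^{N,K}(t_0,\bx)+C\big(n^{1+d/2}/N\big)^{1/2}+Cn^{-1/2}.
\]
The choice $n=\lceil N^{2/(d+4)}\rceil$ gives the lower bound.

\medskip\noindent
\textit{Step 2 - the upper bound.}
Fix any $n$ and any probability vector $\pi$ on $\Theta_n$. Draw labels $\theta^1,\dots,\theta^K$ with law $\pi$, independently of each other and of the Brownian motions. Let particle $i$ use the feedback $a^{\theta^i}$ until it is absorbed, and the zero control afterwards. Each outcome of the labels gives an admissible control. Averaging over the outcomes,
\[
V^{N,K}(t_0,\bx)\le\E\big[A^N+\cF(\mu)\big]=A^\pi+\E\cF(\mu).
\]
For $\phi\in E$, the variable $\la\phi,\mu_t-m^\pi_t\ra$ is a sum of $K$ independent centered terms bounded by $C/N$. By (a) and (b) with $r=N^{-1/(d+2)}$,
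\[
\E\,\bd(\mu_t,m^\pi_t)\le2r+\E\max_{\phi\in E_r}\la\phi,\mu_t-m^\pi_t\ra\le2r+C(r^{-d}/N)^{1/2}\le CN^{-1/(d+2)}.
\]
Hence $V^{N,K}(t_0,\bx)\le A^\pi+\cF(m^\pi)+CN^{-1/(d+2)}$, with $C$ independent of $n$ and $\pi$. We conclude by minimizing over $\pi$, letting $n\to\infty$ and using Corollary \ref{cor.U}.
\end{proof}

\begin{remark}
In \cite{CJS}, the functions \eqref{def.V} are also described as the solutions of the equations
\[
-\partial_tv^K-\sum_{i=1}^K\Delta_{x^i}v^K+\frac1N\sum_{i=1}^KH(x^i,ND_{x^i}v^K)=F(m^{N,K}_{\bx}),\qquad v^K(T,\bx)=G(m^{N,K}_{\bx}),
\]
for $0\le K\le N$, where $v^K$ reduces to $v^{K-1}$, evaluated at the other coordinates, when some $x^i\in\partial\Omega$. The usual verification argument identifies with \eqref{def.V} any solution which is continuous up to the boundary and $C^{1,2}$ inside. Indeed, apply It\^o's formula between consecutive absorptions, stopping short of the boundary and of $T$. By \eqref{eq.fenchel}, $v^K$ is at most the cost of any control, with equality for $\alpha^i=-D_pH(x^i,ND_{x^i}v)$. The latter control is square-integrable by \eqref{eq.coercive}, because its stopped costs are bounded in terms of $\max_K\|v^K\|_\infty$. So Theorem \ref{thm.conv} applies to either description.
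\end{remark}

\section{Viscosity solutions and the comparison principle.}\label{sec.comp}

We first recall the notion of solution from \cite[Definitions 3.1 and 3.3]{CJS}. Linear derivatives on $\sub$ are defined by
\[
\Phi(m')-\Phi(m)=\int_0^1\Big\la\frac{\delta\Phi}{\delta m}\big((1-r)m+rm',\cdot\big),m'-m\Big\ra dr.
\]
A \emph{smooth test function} is a map $\Phi:[0,T]\times\sub\to\R$ for which $\partial_t\Phi$, $\frac{\delta\Phi}{\delta m}$ and $\frac{\delta^2\Phi}{\delta m^2}$ are continuous functions of $(t,m)$ with values in $\R$, $C^2(\ov\Omega)$ and $C^1(\ov\Omega\times\ov\Omega)$ respectively, and $\frac{\delta\Phi}{\delta m}$ vanishes on $\partial\Omega$. For such $\Phi$, set
\[
\cH[\Phi](t,m)=-\partial_t\Phi(t,m)+\la-\Delta\phi+H(\cdot,D\phi),m\ra-F(m),\qquad\phi=\frac{\delta\Phi}{\delta m}(t,m,\cdot).
\]
Let $\|m\|_2$ be the $L^2$ norm of the density of $m$, with the value $+\infty$ if $m\notin L^2$. It is lower semicontinuous on $\sub$, and mollification shows that $\sub\cap L^2$ is dense in $\sub$.

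\begin{definition}\label{def.visc}
Let $V:[0,T]\times\sub\to\R$ be continuous. We call $V$ a \emph{viscosity subsolution} of \eqref{hjb} if $V(T,\cdot)\le G$ and there is a constant $C_*$ with the following property. Whenever $\Phi$ is a smooth test function, $\delta>0$, and $V-\Phi-\delta\|m\|_2^2$ has a global maximum at $(t_0,m_0)$ with $t_0<T$, we have
\[
m_0\in H^1_0(\Omega)\quad\text{and}\quad\cH[\Phi](t_0,m_0)+\delta\|Dm_0\|_2^2\le C_*\delta\|m_0\|_2^2.
\]
For a \emph{viscosity supersolution} we require instead that $V(T,\cdot)\ge G$ and that, at global minima of $V-\Phi+\delta\|m\|_2^2$ with $t_0<T$,
\[
m_0\in H^1_0(\Omega)\quad\text{and}\quad\cH[\Phi](t_0,m_0)-\delta\|Dm_0\|_2^2\ge-C_*\delta\|m_0\|_2^2.
\]
A \emph{viscosity solution} has both properties.
\end{definition}

Let $(e_k)_{k\ge1}$ be an orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_k\uparrow\infty$. Since $\Omega$ is $C^3$, each $e_k$ belongs to $C^2(\ov\Omega)$. Consequently, polynomials in $t$ and finitely many $\la e_k,m\ra$ are smooth test functions. For $m\in L^2$,
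\begin{equation}\label{eq.H1}
\|Dm\|_2^2=\sum_k\lambda_k\la e_k,m\ra^2,
\end{equation}
provided the left side is read as $+\infty$ when $m\notin H^1_0$.

\begin{proof}[Proof of Theorem \ref{thm.comp}]
For $\eta,\delta>0$, put
\[
M_\delta=\sup_{(t,m)}\big\{V^-(t,m)-V^+(t,m)-\eta(T-t)-2\delta\|m\|_2^2\big\},
\]
and let $M_0$ be the same supremum without the last term. If the theorem fails, we can fix $\eta$ with $M_0>0$. By density, $M_\delta\uparrow M_0$ as $\delta\downarrow0$. Fix any $\delta$ with $M_\delta>0$.

\medskip\noindent
\textit{Step 1 - doubling finitely many modes.}
For $j\in\N$ and $z=(t,s,m,m')$, define
\begin{gather*}
\Psi(z)=V^-(t,m)-V^+(s,m')-\eta(T-t),\qquad Q(z)=\delta\big(\|m\|_2^2+\|m'\|_2^2\big),\\
P_j(z)=\frac1{2\eps_j}\Big(|t-s|^2+\sum_{k\le j}\frac{\la e_k,m-m'\ra^2}{\lambda_k}\Big),\qquad\eps_j=\frac2{\delta\lambda_j}.
\end{gather*}
By compactness, $\Psi-Q-P_j$ has a maximum point $z_j$, and
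\begin{equation}\label{eq.max}
Q(z_j)+P_j(z_j)\le\Psi(z_j)-M_\delta.
\end{equation}
Pass to a subsequence along which $z_j\to\ov z=(\ov t,\ov s,\ov m,\ov m')$. Since $P_j$ increases with $j$, \eqref{eq.max} shows that $Q(\ov z)$ and $\sup_jP_j(\ov z)$ are finite. Hence $\ov t=\ov s$ and $\ov m=\ov m'$, so that $\Psi(\ov z)-Q(\ov z)\le M_\delta$ and $\Psi(\ov z)\le M_0$. Using \eqref{eq.max} again, we obtain
\begin{equation}\label{eq.limits}
P_j(z_j)\to0,\qquad\limsup_jQ(z_j)\le M_0-M_\delta.
\end{equation}
Finally, $\Psi(\ov z)\ge M_\delta>0$, which forces $\ov t<T$.

\medskip\noindent
\textit{Step 2 - the viscosity inequalities.}
Take $j$ large and write $z_j=(t,s,m,m')$, $\eps=\eps_j$, $q=m-m'$ and $q_k=\la e_k,q\ra$. Test $V^-$ with $\eta(T-t)+P_j$ as a function of $(t,m)$, and test $V^+$ with $-P_j$ as a function of $(s,m')$. At $z_j$, both test functions have the linear derivative
\[
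\phi=\frac1\eps\sum_{k\le j}\frac{q_k}{\lambda_k}e_k,\qquad\text{for which}\qquad
\la-\Delta\phi,q\ra=\frac1\eps\sum_{k\le j}q_k^2,\qquad\eps\|D\phi\|_2^2\le2P_j(z_j).
\]
Let $C_*$ be the larger of the two constants from Definition \ref{def.visc}. We get $m,m'\in H^1_0$ and, after subtracting the two inequalities,
\[
\eta+\frac1\eps\sum_{k\le j}q_k^2+\delta\big(\|Dm\|_2^2+\|Dm'\|_2^2\big)\le-\la H(\cdot,D\phi),q\ra+F(m)-F(m')+C_*Q(z_j).
\]
By \eqref{eq.H1} and the choice of $\eps$,
\[
\delta\big(\|Dm\|_2^2+\|Dm'\|_2^2\big)\ge\frac\delta2\|Dq\|_2^2\ge\frac1\eps\sum_{k>j}q_k^2.
\]
So the left side is at least $\eta+\eps^{-1}\|q\|_2^2$. On the right side, the growth of $H$ gives
\[
|\la H(\cdot,D\phi),q\ra|\le\frac1\eps\|q\|_2^2+\frac\eps4\|H(\cdot,D\phi)\|_2^2\le\frac1\eps\|q\|_2^2+C\eps+CP_j(z_j).
\]
It follows that $\eta\le C\eps_j+CP_j(z_j)+F(m)-F(m')+C_*Q(z_j)$. Letting $j\to\infty$ and using \eqref{eq.limits}, we find $\eta\le C_*(M_0-M_\delta)$. This is false for small $\delta$.
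\end{proof}

\section{The properties of $U$.}\label{sec.U}

Corollary \ref{cor.U} has already provided the Lipschitz bound in $m$ and the reduction to bounded controls. The rest of Theorem \ref{thm.value} follows, as in \cite{CJS}, from dynamic programming and an energy inequality.

We need two more facts from linear parabolic theory. First, if $S_t$ is the Dirichlet heat semigroup and $\phi\in C_c^\infty(\Omega)$, then $S_t\phi$ is $C^{1,2}$ on $[0,T]\times\ov\Omega$ and $\|DS_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$ \cite[Theorems IV.5.2 and IV.16.3]{LSU}. Second, for bounded $\alpha$ and $m_0\in L^2$, the equation $\partial_tm=\Delta m-\operatorname{div}(\alpha m)$ has a variational solution in $C([t_0,T];L^2)\cap L^2(t_0,T;H^1_0)$ starting from $m_0$, and this solution satisfies the energy identity \cite[Chapter III, \S\S2 and 4]{LSU}.

\begin{lemma}\label{lem.FP}
If $(m,\alpha)\in\cA^R(t_0,m_0)$, then $\bd(m_t,m_0)\le C(1+R)(t-t_0)^{1/2}$. If also $m_0\in L^2$, then
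\begin{equation}\label{eq.energy}
\|m_t\|_2^2+\int_{t_0}^t\|Dm_s\|_2^2\,ds\le e^{R^2(t-t_0)}\|m_0\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\Omega)$, the test function $S_{t-s}\phi$ in \eqref{eq.FP} gives
\begin{equation}\label{eq.duhamel}
\la\phi,m_t\ra=\la S_{t-t_0}\phi,m_0\ra+\int_{t_0}^t\la\alpha_s\cdot DS_{t-s}\phi,m_s\ra\,ds.
\end{equation}
If $\phi\in E$, the integral is at most $CR(t-t_0)^{1/2}$, and $\|S_h\phi-\phi\|_\infty\le Ch^{1/2}$ by \eqref{eq.modulus} with zero drift. This proves the first claim.

If $m_0\in L^2$, the variational solution also satisfies \eqref{eq.duhamel}. Its distance $v(t)$ from $m_t$ in total variation is bounded, and obeys $v(t)\le CR\int_{t_0}^t(t-s)^{-1/2}v(s)\,ds$. Iterating this once and applying Gronwall's lemma gives $v=0$. So $m$ satisfies the energy identity
\[
\frac d{dt}\|m_t\|_2^2=-2\|Dm_t\|_2^2+2\int_\Omega m_t\,\alpha_t\cdot Dm_t\,dx.
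\]
The right side is at most $-\|Dm_t\|_2^2+R^2\|m_t\|_2^2$, and \eqref{eq.energy} follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.value}]
Let $R\ge R_0$, so that $U=U^R$. Admissible pairs can be restricted and concatenated in time. Hence, for $0<h\le T-t_0$,
\begin{equation}\label{eq.dpp}
U(t_0,m_0)=\inf_{\cA^R(t_0,m_0)}\Big\{\int_{t_0}^{t_0+h}\big(\la L(\cdot,\alpha_t),m_t\ra+F(m_t)\big)dt+U(t_0+h,m_{t_0+h})\Big\}.
\end{equation}
Taking $R=R_0$ and using Corollary \ref{cor.U} and Lemma \ref{lem.FP}, we get $|U(t_0,m_0)-U(t_0+h,m_0)|\le Ch^{1/2}$. This proves the continuity estimate. Uniqueness follows from Theorem \ref{thm.comp}, since $H^R$ is continuous and grows linearly. As $U(T,\cdot)=G$, it remains to check the two viscosity inequalities.

Fix a smooth test function $\Phi$, a time $t_0<T$ and $m_0\in\sub\cap L^2$. Write $\phi=\frac{\delta\Phi}{\delta m}(t_0,m_0,\cdot)$, and let $\cH_0$ be $\cH[\Phi](t_0,m_0)$ computed with $H^R$. All the limits and error terms below are uniform over $(m,\alpha)\in\cA^R(t_0,m_0)$. By Lemma \ref{lem.FP}, $m_t\to m_0$ as $t\downarrow t_0$, both for $\bd$ and weakly in $L^2$.

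\medskip\noindent
\textit{Step 1 - the smooth part.}
Let
\[
J_h(m,\alpha)=\int_{t_0}^{t_0+h}\big(\la L(\cdot,\alpha_t),m_t\ra+F(m_t)\big)dt+\Phi(t_0+h,m_{t_0+h})-\Phi(t_0,m_0).
\]
By the definition of the linear derivative, $\Phi(t_0,m_{t_0+h})-\Phi(t_0,m_0)=\la\phi_h,m_{t_0+h}-m_0\ra$, where $\phi_h$ vanishes on $\partial\Omega$ and tends to $\phi$ in $C^2(\ov\Omega)$. Using $\phi_h$ in \eqref{eq.FP}, we obtain
\[
J_h=h\big(\partial_t\Phi(t_0,m_0)+F(m_0)\big)+\int_{t_0}^{t_0+h}\la\Delta\phi+\alpha_t\cdot D\phi+L(\cdot,\alpha_t),m_t\ra\,dt+o(h).
\]
We always have $\alpha_t\cdot D\phi+L(\cdot,\alpha_t)\ge-H^R(\cdot,D\phi)$. Conversely, for any $\eta>0$, a smooth feedback $a:\Omega\to B_R$ achieves equality up to $\eta$. Indeed, constants do so locally, and they can be glued by a partition of unity because $L$ is convex in $a$. The flow of $a$ is admissible by Section \ref{subsec.killed}. Together with the weak convergence of $m_t$ in $L^2$, this gives
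\begin{equation}\label{eq.smooth}
\inf_{\cA^R(t_0,m_0)}J_h=-h\cH_0+o(h).
\end{equation}

\medskip\noindent
\textit{Step 2 - the singular part.}
Let $\beta$ be any real number less than $\|Dm_0\|_2^2\in[0,\infty]$. Keeping finitely many terms in \eqref{eq.H1} shows that $\|Dm_t\|_2^2\ge\beta$ for $t$ near $t_0$. So \eqref{eq.energy} gives
\begin{equation}\label{eq.singular}
\|m_{t_0+h}\|_2^2-\|m_0\|_2^2\le h\big(R^2\|m_0\|_2^2-\beta\big)+o(h).
\end{equation}

If $U-\Phi-\delta\|m\|_2^2$ has a maximum at $(t_0,m_0)$, then \eqref{eq.dpp}, \eqref{eq.smooth} and \eqref{eq.singular} yield
\[
0\le-\cH_0+\delta\big(R^2\|m_0\|_2^2-\beta\big).
\]
If $U-\Phi+\delta\|m\|_2^2$ has a minimum there, they yield
\[
0\ge-\cH_0-\delta\big(R^2\|m_0\|_2^2-\beta\big).
\]
In either case the possible values of $\beta$ are bounded above, so $m_0\in H^1_0$. Letting $\beta\uparrow\|Dm_0\|_2^2$ gives the inequalities of Definition \ref{def.visc} with $C_*=R^2$.
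\end{proof}

\end{document}
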